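# Exact Stability Bands of Real Polynomial Discrete Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco-Medrano and Solis showed that a fixed point of a real polynomial map with real fixed points is attracting when its *Product Position Function* $D$ lies in $(-2,0)$. They left open the boundaries of the further *stability bands* in degree higher than three. We determine the bands of all periods in every degree $m\ge3$. The band of period two is exactly $(-\gamma_m,-2)$, where $\gamma_m$ is the minimum of an explicit algebraic function of one variable. These numbers decrease from $\gamma_2=\sqrt6$ to a limit between $2.4$ and $2.42$. Inside the band, a unique 2-cycle attracts every orbit that stays between the neighboring fixed points, except those that land on the fixed point itself. The bands of all higher periods are empty. Finally, $D\le-11$ forces period three in every degree.

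## 1. Introduction

Polynomial iterations arise in population dynamics, in Euler's method and in gradient descent. In each setting one would like to predict the dynamics near a fixed point from one computable number. For polynomials with only real fixed points, Franco-Medrano and Solis [1] (see also [2]) proposed the Product Position Function (PPF) $D$, which equals the multiplier minus one. Their main theorem says that a hyperbolic fixed point is attracting exactly when $-2<D<0$. They also described further bands of values of $D$, which govern the successive period doublings. They estimated these numerically for cubics and left higher degrees open.

Other results on the second band concern special families or are local. The odd cubic family is classical [3], and Milnor [4] described the cubic parameter plane. For gradient descent, Chen and Bruna [5] and Gan [6] obtain a stable 2-cycle slightly beyond the first bifurcation under a condition on derivatives. Hofmann [7] gives the exact stability range of the 2-cycle for the loss $(x^2-1)^2/4$ and studies a related family of higher degree. We know of no earlier sharp range that is valid for all polynomials of a given degree $m\ge3$ with real fixed points.

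Our first goal is to find this range and to prove global attraction throughout it. Our second goal is to decide whether $D$ governs the later bifurcations. It does not, and the cubic table in [1] is not valid for all cubics. The main tool is a comparison with polynomials whose remaining fixed points, all but one, coincide. This device is in the spirit of principal representations for Chebyshev systems [8] and of the equal variable method [9].

Section 2 treats the cubic case by direct calculation. Section 3 contains the general theorem and its proof. Examples are given in Section 4 and conclusions in Section 5.

## 2. Cubic Discrete Dynamical Systems

We first fix notation that serves in every degree.

**Definition 1** (normal form and cell). Let $g$ be a real polynomial of degree $m\ge2$ with only real fixed points, and let $x_*$ be a fixed point with $D=g'(x_*)-1<0$. Translating $x_*$ to zero turns $g$ into
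$$f(x)=x-axQ(x),\qquad Q(x)=\prod_{i=1}^{n}(1-u_ix),\qquad a=-D,\quad n=m-1. \tag{1}$$
Let $\mathcal P_m$ be the class of maps (1) with $a>0$ and real $u_i$, not all zero. The *cell* $I$ is the component of $\{Q>0\}$ that contains zero.

Thus $I$ is the interval between the neighbors of $x_*$, and it may be a half-line. The class $\mathcal P_m$ includes the lower degrees. In $I$, positive points move left and negative points move right. Hence a 2-cycle in $I$ has the form $p<0<q$.

Let $m=3$ and put $w_i=(1-u_ip)/(1-u_iq)$, $r=w_1w_2$ and $S=w_1+w_2$. Lemmas 7 and 8 below, whose proofs do not use this section, give $a>2$ and
$$a=\frac{1+rS+r^3}{r(1+r)},\qquad f'(q)=S-2-\frac1r,\qquad f'(p)=\frac Sr-2-r. \tag{2}$$
They also show that every positive pair $(w_1,w_2)\ne(1,1)$ occurs. Eliminating $S$ and writing $Y=2+r+1/r$, we find
$$1+f'(p)f'(q)=P_a(Y):=2Y^3-(3a+10)Y^2+(a^2+7a+14)Y+2. \tag{3}$$
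So the multiplier of the cycle depends on the asymmetry $Y$ as well as on the PPF.

**Proposition 2.** *The least $a$ for which a map in $\mathcal P_3$ has a 2-cycle in $I$ with multiplier at most $-1$ is the unique root $\gamma_3>2$ of*
$$\Delta(a)=(a^2+7a+14)^2(a-2)(a+6)-8(3a+10)(3a+26)-432. \tag{4}$$
*It satisfies $2.436<\gamma_3<2.437$.*

*Proof.* The roots of $P_a$ have positive sum and product $-1$. Hence $P_a$ takes a nonpositive value on $(0,\infty)$ exactly when all its roots are real, that is, when its discriminant $\Delta(a)$ is nonnegative. The function $\Delta$ increases on $[2,\infty)$, and $\Delta(2.436)<0<\Delta(2.437)$.

At $a=\gamma_3$ the double root satisfies $4Y-2/Y^2=3a+10$, so $4.35<Y<4.36$. It corresponds to a value $1.79<r<1.81$. Then (2) gives $S>2.9>2\sqrt r$, so $w_1$ and $w_2$ are real and positive. □

## 3. Polynomial Discrete Dynamical Systems

A cycle surrounding $x_*$ cannot cross a neighboring fixed point as parameters vary. The period doubling cascade of $x_*$ therefore takes place in its cell, and the bands of [1] can be made precise as follows.

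**Definition 3** (stability bands). Call $D<0$ *admissible* for $(m,N)$ if, for every polynomial of degree $m$ with only real fixed points, the cell of each fixed point with PPF equal to $D$ contains an asymptotically stable cycle of least period $N$. The *band* $\mathcal B_{m,N}$ is the interior of the set of admissible values.

**Definition 4** (boundary functions). For $k=m-2$ and $z>0$, put
$$\zeta=z^k,\qquad A=1+k(1-z),\qquad B=1+k(1-1/z),$$
$$E=\frac{A\zeta-B+\sqrt{(A\zeta+B)^2+4\zeta}}2,\qquad r=\frac{E+\sqrt{E^2+4\zeta}}2,$$
$$\Gamma_m(z)=\Big(\frac r\zeta+\frac1r\Big)\Big(\frac{1+rz}{1+r}\Big)^k,\qquad \gamma_m=\min_{z>0}\Gamma_m(z). \tag{5}$$

Proposition 10 will show that the minimum exists and agrees with Proposition 2 when $m=3$.

**Theorem 5.** *Let $g$, $x_*$, $D$ and $I$ be as in Definition 1.*

(i) *If $-2\le D<0$, every orbit that stays in $I$ converges to $x_*$.*

(ii) *If $-\gamma_m<D<-2$, then $I$ contains exactly one 2-cycle, and its multiplier lies in $(-1,1)$. Every orbit that stays in $I$ converges to this cycle or lands on $x_*$.*

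(iii) *In cases (i) and (ii), the points whose orbits stay in $I$ include an open interval that contains $x_*$ and ends at a neighboring fixed point.*

(iv) *For each $D<-\gamma_m$, some polynomial of degree $m$ with distinct real fixed points has this PPF and no stable 2-cycle in the cell.*

(v) *For $m,N\ge3$ and each negative $D\ne-3$, some such polynomial has this PPF and no stable $N$-cycle in the cell.*

*Consequently,*
$$\mathcal B_{m,1}=(-2,0),\qquad \mathcal B_{m,2}=(-\gamma_m,-2),\qquad \mathcal B_{m,N}=\emptyset\quad(m,N\ge3).$$

We use four classical facts. In the first two, $F$ is a continuous self-map of a compact interval.

- **(C)** If $F$ has no 2-cycle, every orbit converges to a fixed point, and $F^j(x)-x$ has the sign of $F(x)-x$ for all $j\ge1$ [10, 11].
- **(B)** If $F$ has a 4-cycle, it has one whose two left points are exchanged with its two right points [12].
- **(S)** Negativity of the Schwarzian $\mathcal Sf=f'''/f'-\frac32(f''/f')^2$ is preserved by composition, and it prevents $f'$ from having a positive local minimum [13].
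- **(F)** Every attracting or parabolic cycle of a polynomial attracts a critical point [14].

To apply (C) and (B), we truncate $f$. If $I$ is bounded, let $J=\bar I$. If instead, say, $I=(x_-,\infty)$, let $J=[x_-,R]$ with $R>\max_{[x_-,0]}f$ as large as needed. Let $\tilde f$ be $f$ followed by the nearest-point retraction onto $J$. The finite endpoints of $I$ are fixed, so the cycles of $\tilde f$ of period at least two are cycles of $f$ in $I$. An orbit of $f$ that starts in $J$ and stays in $I$ is an orbit of $\tilde f$.

### 3.1. Periodic Points of Period Two

The function $\phi=-\log Q$ is strictly convex on $I$, and
$$f'(x)=1-aQ(x)\big(1-x\phi'(x)\big).$$
For any $p<0<q$ in $I$, put
$$t=\frac q{q-p},\quad s=1-t,\quad \eta=t-s,\quad w_i=\frac{1-u_ip}{1-u_iq},\quad \chi=\sum_i\Big(w_i+\frac1{w_i}-2\Big),$$
$$d_+=\frac{q-f(q)}{q-p}=atQ(q),\qquad d_-=\frac{f(p)-p}{q-p}=asQ(p).$$

**Lemma 6.** *We have*
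$$f'(q)=1-d_+\Big(\frac1t-\sum_i(w_i-1)\Big),\qquad f'(p)=1-d_-\Big(\frac1s-\sum_i(w_i^{-1}-1)\Big). \tag{6}$$
*If $d_+\ge1$ and $d_-\ge1$, then*
$$\log a\ \ge\ \log2+\frac32\eta^2+\frac{1-|\eta|}2\log\Big(1+\frac\chi4\Big). \tag{7}$$

*Proof.* The identities (6) follow from $(q-p)\phi'(q)=\sum(w_i-1)$ and $(p-q)\phi'(p)=\sum(w_i^{-1}-1)$.

Since $sq+tp=0$, we have $1/(1-u_iq)=s+tw_i$. Therefore
$$\log a=s\log\frac{d_+}t+t\log\frac{d_-}s+\sum_i\big[\log(s+tw_i)-t\log w_i\big].$$
For fixed $w_i$, the bracket is a concave function of $t\in[0,1]$. It vanishes at both ends and equals $\frac12\log\big(1+(w_i+w_i^{-1}-2)/4\big)$ at $t=\frac12$. So it is at least $1-|\eta|$ times that value, and the sum is at least the last term of (7). Finally,
$$-s\log t-t\log s=\log2-\tfrac12\log(1-\eta^2)+\eta\operatorname{artanh}\eta\ge\log2+\tfrac32\eta^2.\qquad\square$$

**Lemma 7** (coordinates for 2-cycles). *For a 2-cycle $p<0<q$ in $I$, put $r=t/s$, $U=f'(q)$ and $V=f'(p)$. Then*
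$$r=\prod_iw_i,\quad a=\frac1t\prod_i(s+tw_i),\quad U=\sum_i(w_i-1)-\frac1r,\quad V=\sum_i(w_i^{-1}-1)-r. \tag{8}$$
*Every $w\in(0,\infty)^n$ other than $(1,\dots,1)$ arises in this way from a map in $\mathcal P_m$.*

*Proof.* The pair is a cycle exactly when $d_+=d_-=1$, and this gives (8). Conversely, define $r$, $t=r/(1+r)$ and $a$ by (8). Take $q=t$, $p=-s$ and $u_i=(w_i-1)/(s+tw_i)$. Then $p,q\in I$ and $d_\pm=1$. □

**Lemma 8.** *If $a\le2$, there is no 2-cycle in $I$. If $2<a\le2.7$, there is exactly one, and its multiplier is less than $1$.*

*Proof.* The first claim follows from (7), since $\chi>0$.

Suppose that $U,V<0$, and put $\lambda=\log r$. We have $w_i-1\ge\log w_i$ and $w_i^{-1}-1\ge-\log w_i$, strictly for some $i$. Hence
$$UV<(e^{-\lambda}-\lambda)(e^\lambda+\lambda)=1-\lambda^2-2\lambda\sinh\lambda\le1.$$
Suppose instead that $U,V>0$ and $UV\ge1$. Then $\chi=U+V+r+1/r\ge4$, and (7) gives $\log a\ge\frac32\log2-(\log2)^2/24>1$. So every 2-cycle has $UV<1$ when $a\le2.7$.

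For $a>2$, the function $\tilde f^2(x)-x$ is positive for small $x>0$ and negative just before the right end of $J$. Its zeros in between belong to 2-cycles, so its derivative is negative at each of them. Hence there is exactly one zero. □

### 3.2. The Boundary of the Second Band

**Lemma 9** (comparison). *Let $f\in\mathcal P_m$ and let $p<0<q$ lie in $I$. There is a map $f^*\in\mathcal P_m$ with the same $a$, with*
$$Q^*(x)=(1-ux)(1-vx)^{n-1},\qquad u\ge v,$$
*and with cell $I^*\supset I\cap(-\infty,q]$, such that either $f^*=f$ or*
$$f^*(x)-f(x)=x^2(x-p)(x-q)W(x)\quad\text{on } I\cap I^*, \tag{9}$$
*where $W$ is continuous and positive.*

*Proof.* For $n=1$ take $f^*=f$. Let $n\ge2$ and order the $u_i$ so that $u_1\ge\dots\ge u_n$.

Define $v_0<1/q$ by $(1-v_0q)^n=Q(q)$. For $1/p<v\le v_0$, define $u\ge v$ by the condition $Q^*(q)=Q(q)$. The quantity $\log(1-\tau p)$ is a concave function of $\log(1-\tau q)$, so Jensen's inequality gives $Q^*(p)\ge Q(p)$ at $v=v_0$. Also $Q^*(p)\to0$ as $v\downarrow1/p$. We may therefore choose $v$ with $Q^*(p)=Q(p)$. The polynomial $Q^*$ is not constant, because $\phi$ cannot vanish at all of $p,0,q$.

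Let $\nu(\tau)$ be the number of entries of $(u,v,\dots,v)$ that exceed $\tau$, minus the number of $u_i$ that exceed $\tau$. On $I\cap I^*$,
$$\log\frac{Q(x)}{Q^*(x)}=x\int\frac{\nu(\tau)\,d\tau}{1-\tau x},$$
and the integral vanishes at $x=p$ and at $x=q$.

If $u_1>u$, then $(\tau-v)\nu(\tau)\le0$ everywhere, strictly on an interval. This is impossible, because $(\tau-v)/[(1-\tau p)(1-\tau q)]$ is a linear combination of $1/(1-\tau p)$ and $1/(1-\tau q)$.

So $u_1\le u$. With $v'=\max(v,u_2)$, we then have $(\tau-v)(\tau-v')\nu(\tau)\ge0$ everywhere. Partial fractions give
$$\log\frac{Q(x)}{Q^*(x)}=\frac{x(x-p)(x-q)}{(1-vx)(1-v'x)}\int\frac{(\tau-v)(\tau-v')\nu(\tau)\,d\tau}{(1-\tau p)(1-\tau q)(1-\tau x)}.$$
The last integral is positive unless $Q^*=Q$. Since $f^*-f=ax(Q-Q^*)$, this proves (9). It also shows that $Q^*\ge Q$ to the left of $p$, so $Q^*$ has no zero there in $I$. □

**Proposition 10.** *The minimum in (5) exists. It is the least $a$ for which a map in $\mathcal P_m$ has a 2-cycle in $I$ with multiplier at most $-1$. For every $a>\gamma_m$, some map in $\mathcal P_m$ has a 2-cycle in $I$ with multiplier less than $-1$.*

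*Proof.* We minimize the function $a(w)$ of (8) subject to $UV\le-1$. The point $(w_1,1,\dots,1)$ with $w_1-1/w_1=\sqrt2$ satisfies the constraint and has $a=\sqrt6$. By (7), the set $\{a(w)\le\sqrt6\}$ is compact. So a minimizer exists, and after a reflection it has $U>0>V$.

At a minimizer $UV=-1$. Otherwise the cycle would persist, with multiplier below $-1$, when $a$ is lowered and $Q$ is kept fixed.

Apply Lemma 9 at the cycle. If $f^*\ne f$, then (9) gives the same cycle for $f^*$, with $U^*>U$ and $V^*<V$. This would be a minimizer with $U^*V^*<-1$. Hence every minimizer with $U>0$ has, after reordering, the form $w=(w_1,z,\dots,z)$ with $w_1\ge z$. Moreover $w_1>1$, because $U>0$.

For vectors $(w_1,z,\dots,z)$ we have $r=w_1\zeta$. Writing $E=r-\zeta/r$, we get
$$U=\frac E\zeta-A,\qquad V=-(E+B),\qquad a=\Big(w_1+\frac1r\Big)(s+tz)^k. \tag{10}$$
The conditions $UV=-1$ and $U>0$ say that $E$ is the larger root of $(E-A\zeta)(E+B)=\zeta$. For each $z>0$ they have exactly one solution, and it has $a=\Gamma_m(z)$. This proves the first two claims.

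Now keep $z$ at its minimizing value and increase $w_1$. Then $E$ increases, so $UV<-1$, while $a\to\infty$. Every value $a>\gamma_m$ is attained on the way. □

We record one value for later use. For $m=4$ and $w=(\frac{49}{20},\frac56,\frac56)$, formula (8) gives $U=\frac{311}{588}$ and $V=-\frac{66793}{35280}$. Thus $UV<-1$, while $a=2.4334\ldots$. Hence
$$\gamma_4<2.434. \tag{11}$$

**Proposition 11.** *We have $\sqrt6=\gamma_2>\gamma_3>\gamma_4>\cdots$. The limit is $\gamma_\infty=\min_{h\in\mathbb R}\Gamma_\infty(h)$, where*
$$\Gamma_\infty(h)=2\cosh\sigma\,\exp\Big(-h\tanh\frac{\sigma-h}2\Big),$$
$$2\sinh\sigma=2h\cosh h-\sinh h+\sqrt{1+(\cosh h-2h\sinh h)^2}.$$
*Moreover, $2.4<\gamma_\infty<2.42$.*

*Proof.* Appending an entry $1$ to $w$ changes nothing in (8), so $\gamma_{m+1}\le\gamma_m$. If equality held, the extended minimizer would have the form $(w_1,z,\dots,z)$ with $w_1>1$, and so $z=1$. Then $\gamma_{m+1}=\sqrt6$, contrary to Proposition 2.

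Put $z=e^{-2h/k}$ and $r=e^{\sigma-h}$, so that $w_1=e^{\sigma+h}$. As $k\to\infty$ we have $A\to1+2h$ and $B\to1-2h$, and $\Gamma_m\to\Gamma_\infty$ locally uniformly in $h$. By (7), the minimizing values of $r$ and $w_1$, and hence of $h$, stay in compact sets. This gives the formula for $\gamma_\infty$. The upper bound follows from $\Gamma_\infty(1/4)=2.4197\ldots$.

For the lower bound, take a limit of minimizers. It has $w_1\ge1$, hence $\sigma>0$. With $\varepsilon=2\sinh\sigma$ and $\eta=\tanh\frac{\sigma-h}2$,
$$\log\gamma_\infty=\tfrac12\log(4+\varepsilon^2)-h\eta.$$
Suppose that $\gamma_\infty\le2.4$. Then (7) gives $|\eta|<0.35$ and $r<2.08$.

Since $h\eta>0$ only when $0<h<\sigma$, we have $h\eta\le\min(\sigma^2/8,\,0.35\sigma)$. If $\sigma\ge2$, then $\log\gamma_\infty\ge0.65\sigma>1$. On $[0.74,2]$, the function $\log(2\cosh\sigma)-\sigma^2/8$ increases from a value above $0.876>\log2.4$. Hence $\sigma<0.74$ and $\varepsilon<1.62$. By convexity of $\log(4+\varepsilon^2)$ on $[0,2]$,
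$$\log\gamma_\infty\ge\log\sqrt6+\tfrac{\sqrt2}6(\varepsilon-\sqrt2)-h\eta. \tag{12}$$
The inequality $\sqrt{1+X^2}\ge(1+X)/\sqrt2$ gives
$$\varepsilon\ge\sqrt2+\sum_{j\text{ odd}}\frac{2j-1}{j!}h^j-\frac1{\sqrt2}\sum_{j\ge2\text{ even}}\frac{2j-1}{j!}h^j. \tag{13}$$
We reach a contradiction in each of three cases.

*Case $h\ge0$.* If $h\ge1$, the definition of $\sigma$ gives $\varepsilon>2$. For $h\le1$, (13) gives $\varepsilon\ge\sqrt2+h-1.061h^2+0.62h^3$. This cubic is increasing and exceeds $1.62$ at $h=0.28$. So $h<0.28$, and then $\varepsilon\ge\sqrt2+\frac34h$. Using $\eta\le(0.74-h)/2$ in (12), we obtain
$$\log\gamma_\infty\ge\log\sqrt6-0.1933h+\tfrac12h^2>\log\sqrt6-0.019>\log2.4.$$

*Case $-\frac14\le h<0$.* Here (13) gives $\varepsilon\ge\sqrt2-1.33|h|$. Since $d\sigma/d\varepsilon\le\frac12$, it follows that $\sigma-h\ge\operatorname{arsinh}(1/\sqrt2)$. Thus $\eta\ge\sqrt3-\sqrt2>1.33\sqrt2/6$, and (12) gives $\gamma_\infty\ge\sqrt6$.

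*Case $h<-\frac14$.* Here $1\le w_1=re^{2h}<1.27$. The limit of (10) gives
$$0<U=(w_1-1-\log w_1)+\log r-\frac1r<0.29,\qquad 0<-V\le r+\log r<2.82.$$
This contradicts $UV=-1$. □

### 3.3. Exclusion of Period Four

Global attraction requires that no 4-cycle appear before the 2-cycle loses stability. We need two lemmas on turning points.

**Lemma 12.** *Let $a>1$. There are $c_-<0<c_+$, possibly infinite, such that $f'<0$ on $(c_-,c_+)$ and $f'>0$ on $I\setminus[c_-,c_+]$. We have $\mathcal Sf<0$ on $(c_-,c_+)$. If $f''>0$ on $[c_+,y]\subset I$, then also $\mathcal Sf<0$ on $(c_+,y]$.*

*Proof.* The polynomial $G=1-f'=a(xQ)'$ has only real roots, so $GG''<G'^2$ wherever $G\neq0$. By interlacing, $G$ has one simple zero in each bounded half of $I$. On an unbounded half, $G\ge a$. Since $G(0)=a>1$, strict log-concavity gives the first claim. Where $G>1$,
$$f'^2\,\mathcal Sf=(G-1)G''-\tfrac32G'^2<0.$$

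Let $x\in(c_+,y]$. If $f'''(x)\le0$, then $\mathcal Sf(x)<0$ at once. Otherwise, $f''$ has only real roots and is therefore log-concave on $[c_+,y]$. So $f''(\xi)\le f''(x)e^{-(x-\xi)f'''(x)/f''(x)}$ there. Integrating over $[c_+,x]$ gives $f'(x)f'''(x)\le f''(x)^2$, and again $\mathcal Sf(x)<0$. □

**Lemma 13.** *If $a>1$, both $c_\pm$ are finite, $f(c_+)\le c_-$ and $f(c_-)\ge c_+$, then $a>\gamma_m$.*

*Proof.* Two turning points require $m\ge3$. Let $m=3$ and assume by symmetry that $c_+\ge|c_-|$. Then $-f'(x)=(a-1)(1-x/c_-)(1-x/c_+)$, so
$$|c_-|\le f(c_-)=(a-1)|c_-|\Big(\frac12+\frac{|c_-|}{6c_+}\Big)\le\frac23(a-1)|c_-|.$$
Thus $a\ge5/2>\gamma_3$.

Let $m\ge4$ and apply Lemma 6 to $(p,q)=(c_-,c_+)$, for which $d_\pm\ge1$. By (6), $\chi\ge1/(st)-2$. With $\kappa=\log\frac32$, this gives
$$\log\Big(1+\frac\chi4\Big)\ge\log\frac{3-\eta^2}{2(1-\eta^2)}\ge\kappa+\frac23\eta^2.$$
Therefore (7) yields
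$$\log a\ge\log\sqrt6-\frac\kappa2|\eta|+\Big(\frac32+\frac{1-|\eta|}3\Big)\eta^2\ge\log\sqrt6-\frac{\kappa^2}{28}.$$
For the last step, the coefficient of $\eta^2$ is at least $7/4$ when $|\eta|\le1/4$, and the last two terms have positive sum when $|\eta|>1/4$. Hence $a>2.435>\gamma_4\ge\gamma_m$ by (11). □

**Proposition 14.** *If $2<a<\gamma_m$, there is no 4-cycle in $I$.*

*Proof.* Suppose that there is one. By (B), after a reflection if necessary, there are points $p_1<p_2<0<q_1<q_2$ in $I$ with
$$p_1\mapsto q_2\mapsto p_2\mapsto q_1\mapsto p_1.$$

*Step 1: comparison.* Apply Lemma 9 at $(p_2,q_1)$. Then
$$f^*(q_1)=p_1,\qquad f^*(p_2)=q_1,\qquad f^*(p_1)\ge q_2.$$
Either $q_2\in I^*$ and $f^*(q_2)\ge p_2$, or the right endpoint of $I^*$ is a fixed point in $(q_1,q_2]$. In both cases there is $y\in(q_1,q_2]\cap I^*$ with $f^*(y)=p_2$.

From now on $c_\pm$ and $\phi$ refer to $f^*$. Since $f^*(q_1)<f^*(y)$, we have $c_+<y$ and $f^*(c_+)\le p_1$. If $c_-\ge p_1$, then $f^*(c_+)\le c_-$ and $f^*(c_-)\ge q_2>c_+$, contrary to Lemma 13. So $c_-<p_1$. Thus $f^*$ is decreasing, with negative Schwarzian, on $[p_1,p_2]$.

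*Step 2: the Schwarzian is negative on $(c_+,y]$.* By Lemma 12, it is enough to show that
$$(f^*)''(x)=axQ^*(x)\Big(\phi''+\frac{2\phi'}x-\phi'^2\Big) \tag{14}$$
is positive on $[c_+,y]$. From $f^*(c_+)<0$ we get $aQ^*(c_+)>1$. Hence $c_+\phi'(c_+)=1-1/(aQ^*(c_+))>0$, and so $\phi'>0$ on $[c_+,y]$.

If $n=1$ or $v\le0$, then $0<\phi'\le u/(1-ux)$. Thus $\phi'^2\le\phi''$, and (14) is positive.

Otherwise $u\ge v>0$, and we rescale so that $u+(n-1)v=1$. Then $Q^*(x)\le e^{-x}$ on $I^*$. Since $a<2.45$, we have $0<|p_1|\le2.45q_1e^{-q_1}-q_1$, and in particular $q_1<1$. The tangent at $x=0.4$ gives $2.45xe^{-x}\le0.263+0.99x$ on $[0,1]$. Hence $|p_1|<0.27$, and
$$y\le f^*(p_1)\le0.27\,(2.45e^{0.27}-1)<0.6.$$
So $x\phi'(x)\le x/(1-x)<2$ on $[c_+,y]$, and (14) is again positive.

*Step 3: a repelling 2-cycle.* Choose $p'\in[p_1,p_2)$ with $f^*(p')=y$. Then choose $b\in[c_+,y)$ with $f^*(b)=p'$. We have $q_1\le b$, because either $q_1\le c_+$, or both points lie on the increasing branch and $f^*(q_1)\le f^*(b)$.

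The map $F=(f^*)^2$ is decreasing on $[b,y]$ and has negative Schwarzian in the interior. It satisfies $F(b)=y$ and $F(y)=q_1\le b$. Choose $y'\in(b,y]$ with $F(y')=b$, and let $q\in(b,y')$ be the fixed point of $F$.

On $[b,y']$ the map $F^2$ is increasing, with $F^2(b)\le b$ and $F^2(y')\ge y'$. By the mean value theorem, $(F^2)'\ge1$ at some point on each side of $q$. By (S), $(F^2)'(q)>1$, so $F'(q)<-1$.

Thus $f^*$ has a 2-cycle in $I^*$ with multiplier below $-1$. Since $a<\gamma_m$, this contradicts Proposition 10. □

### 3.4. Proof of Theorem 5

An orbit in $I$ cannot converge to an endpoint of $I$, since points near an endpoint move away from it.

(i) By Lemma 8, $\tilde f$ has no 2-cycle. The claim follows from (C).

(ii) Lemma 8 and Proposition 10 give a unique 2-cycle, with multiplier in $(-1,1)$. By Proposition 14, $\tilde f^2$ has no 2-cycle. So (C) shows that each orbit staying in $I$ converges to the 2-cycle or to zero. Zero is repelling, so an orbit that converges to it must land on it.

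(iii) We first show that a neighborhood of zero stays in $I$. This is clear for $a<2$. For $a=2$, (C) shows that $[f(\delta),\delta]$ is invariant for small $\delta>0$.

Let $2<a<\gamma_m$ and let $K$ be a small interval around zero. For nonzero $x\in K$, the number $\tilde f^2(x)-x$ has the sign of $x$. By (C), such a point never lands on zero. If some point of $K$ left $I$, an image $\tilde f^j(K)$ would contain both zero and an endpoint of $I$. Between these two points $f(x)/x$ changes sign. So some nonzero point of $K$ would land on zero, which is impossible.

By (i) and (ii), the set of points whose orbits stay in $I$ is therefore open. Its component $\Omega$ containing zero satisfies $f(\Omega)\subset\Omega$. It is bounded, because $f$ sends the distant points of an unbounded cell past the finite endpoint. If $\bar\Omega\subset I$, the endpoints of $\Omega$ would also stay in $I$, contradicting openness. So $\Omega$ ends at an endpoint of $I$.

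(iv) Let $\gamma_m<a\le\sqrt6$ and take the map of Proposition 10 that has a repelling 2-cycle. Perturb the $u_i$ so that they are distinct and nonzero. The cycle persists, and by Lemma 8 it is the only 2-cycle in the cell.

For the remaining cases, take $Q_0=1-x$ or $Q_0=1-x^2$, and let $f_0=x-axQ_0$. Put $Q_\delta=Q_0\prod_j(1-j\delta x)$ for small $\delta>0$, with enough factors to reach degree $m$. The fixed points are distinct, and all cycles in the cell lie in $[-a,1]$. Suppose that stable $N$-cycles exist along a sequence $\delta\to0$. Then they accumulate on a periodic orbit of $f_0$ with
$$f_0^N(x)=x,\qquad |(f_0^N)'(x)|\le1. \tag{15}$$

For $a>\sqrt6$, take $Q_0=1-x$. The derivatives of $f_0^2$ at its fixed points are $(1-a)^2$, $(1+a)^2$ and $5-a^2$. So (15) is impossible for $N=2$.

(v) For $a\le2$, the claim follows from (i).

For $a>3$, take $Q_0=1-x$. Then $f_0$ is conjugate to the logistic map with parameter $1+a>4$, whose critical point escapes. By (F), (15) is impossible.

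For $2<a<3$, take $Q_0=1-x^2$. The cycle $\pm\sqrt{1-2/a}$ has multiplier $(2a-5)^2<1$. By (F) and symmetry it attracts both critical points, so it is the only orbit that can satisfy (15). It is hyperbolic, so for small $\delta$ the only nearby solutions of $f^N(x)=x$ are the points of its continuation. These have period two. Hence there is no stable cycle of least period $N\ge3$. □

### 3.5. Chaos

Although the PPF does not govern the later period doublings, it does force chaos once it is sufficiently negative.

**Proposition 15.** *In every degree, if $D\le-11$, the cell contains a 3-cycle.*

*Proof.* After a reflection, the supremum $M$ of $|xQ(x)|$ on the right half of $I$ is at most the supremum on the left half. Then $M$ is finite, and we rescale so that it is attained at $x=1$. Thus $\phi'(1)=1$. Convexity of $\phi$ gives
$$e^{-x\phi'(x)}\le Q(x)\le Me^{1-x}\quad\text{on } I,$$
so $M\ge1/e$.

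Let $p<0$ be the point nearest to zero with $|p|Q(p)=M$. There $p\phi'(p)\le1$, so $|p|\le eM$. Since $a\ge11$, we obtain
$$f(1)=1-aM\le p,\qquad y:=f(p)\ge(a-e)M>3,\qquad aM\le\tfrac43y.$$
If $y\in I$, then $f(y)\ge y\big(1-\frac43ye^{1-y}\big)>1$. Otherwise $I$ ends at a fixed point in $(1,y]$. In both cases there is $y'\in(1,y]\cap I$ with $f(y')=1$.

The image of each of the intervals $[1,y']$, $[0,1]$, $[p,0]$ covers the next one, cyclically. This loop contains a periodic orbit of period three. □

## 4. Examples

*Example 1* (an early cubic bifurcation). The map
$$f(x)=x-\frac{x(101-5x)(61+x)}{2520}$$
has $D=-6161/2520=-2.4448\ldots$ at zero. Its 2-cycle $\{-5,9\}$ has multiplier $-\frac{89\cdot379}{180^2}<-1$. This cycle is repelling although $|D|<\sqrt6$, so the logistic threshold is not safe in higher degree. The value of $D$ also lies well inside the band $(-3,-2)$ given for cubics in [1]. The boundary $3$ of that band is the one for the odd cubic $x-ax(1-x^2)$.

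*Example 2* (gradient descent). Let $\ell$ be a polynomial of degree $m+1\ge3$ whose critical points are all real, and let $x_*$ be a nondegenerate local minimum. Gradient descent with step $\alpha$ has $D=-\alpha\ell''(x_*)$. For
$$2<\alpha\ell''(x_*)\le2.4,$$
Theorem 5 gives a unique attracting 2-cycle in the well of $x_*$, whatever the degree. The constant $2.4$ cannot be replaced by $2.42$, and the best constant for a given degree is $\gamma_m$. For $\ell=(x^2-1)^2/4$, the exact threshold in [7] is $\alpha\ell''(1)=2(\sqrt5-1)=2.472\ldots$, which is above $\gamma_3$ as required.

## 5. Conclusions

We have determined the stability bands of real polynomial maps with real fixed points for every period and every degree $m\ge3$. The second band is $(-\gamma_m,-2)$, and attraction in it is global among the orbits that stay in the cell. Its boundary is reached when all but one of the remaining fixed points coincide. No band of higher period exists, so the later bifurcation values belong to individual families and cannot be tabulated by degree. The constant $11$ in Proposition 15 is not claimed to be optimal, and its best value remains to be found.
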